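# Seven new nonexistence results for strongly regular graphs with smallest eigenvalue −3

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Azarija and Marc [AM] proved by computer search that there is no strongly regular graph with parameters (95,40,12,20). The complementary parameters (95,54,33,27) have smallest eigenvalue −3. By Neumaier [Ne], only finitely many primitive parameter sets with this smallest eigenvalue are feasible, apart from the Latin square and Steiner families ($\mu=6,9$).

**Previous results.** Koolen and Gebremichel [KG] reduced the sporadic cases with more than 276 vertices to twelve. Ten of these were excluded by Liao and Yu [LY] and by Liao, Wang, Yu and Cai [LWYC]. Shpectorov and Zhao [SZ] excluded (85,14,3,2). In another direction, the maximum number of equiangular lines in $\mathbb R^{20}$ was shown to be at most 94 [GSY], and then to equal 90 [DLY]. These two results imply the Azarija–Marc theorem but do not cover the other cases below.

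Let $r$ be the positive restricted eigenvalue and $f$ its multiplicity. The last two columns of the table are explained in §3.

**Theorem.** *There is no strongly regular graph with any of the following parameters, or their complements.*

| $(v,k,\lambda,\mu)$ | $r$ | $f$ | $t$ | $\rho$ |
|---|---|---|---|---|
| (69,20,7,5) | 5 | 23 | 15 | 8/3 |
| (95,54,33,27) | 9 | 19 | 45 | 12/5 |
| (99,42,21,15) | 9 | 21 | 33 | 28/11 |
| (105,52,29,22) | 10 | 20 | 42 | 52/21 |
| (154,81,48,36) | 15 | 21 | 66 | 27/11 |
| (162,69,36,24) | 15 | 23 | 54 | 23/9 |
| (196,81,42,27) | 18 | 24 | 63 | 18/7 |
| (225,96,51,33) | 21 | 24 | 75 | 64/25 |

The second row is the Azarija–Marc theorem, here proved without a computer. To my knowledge **the other seven rows were open**. The first is the smallest undecided parameter set in Brouwer's table [Br]. No proof in this paper uses a computer.

Together with [Br] and the results above, the theorem **decides existence for every parameter set with smallest eigenvalue −3 and $f\le25$**. Five sets with smallest eigenvalue −3 remain undecided: (189,60,27,15), (232,77,36,20), (261,84,39,21), (288,105,52,30) and (300,117,60,36).

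The idea is that the graph restricts the short vectors of a dual lattice, while modular forms and the Leech lattice force such vectors to exist. Embeddings in unimodular lattices of rank 24 were used for related problems in [Ak] and [DLY].

## 2. Lattice tools

Lattices are positive definite. The *norm* of $w$ is $w^2=(w,w)$, and $Q(w)=w^2/2$. A *root* is a lattice vector of norm 2. A vector is *short* if $0<w^2\le2$. We write $\mathbb Z_{(p)}$ for the $p$-integral rationals. The following standard facts can be found in [Ni] and [CS, Chs. 4, 15, 18, 23].

**Discriminant forms.** For an even lattice $M$, the group $D=M^*/M$ carries the norm modulo 2. For its $p$-part define $\sigma_p\in\mathbb Z/8$ by
$$\sum_{x\in D_p}e^{\pi ix^2}=|D_p|^{1/2}e^{\pi i\sigma_p/4}.$$
Milgram's formula states that $\sum_p\sigma_p\equiv\operatorname{rank}M\pmod 8$.

The lattice $M$ is *maximal* among even lattices of its rank exactly when $D$ is anisotropic. In that case $D_p$ is determined by $|D_p|$ and $\sigma_p$. The nontrivial possibilities are as follows.

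- For $p$ odd, $\sigma_p$ is even, and either $|D_p|=p$, or $|D_p|=p^2$ and $\sigma_p=4$. If $|D_p|=p\equiv3\pmod4$ and a generator has norm $2u/p$, then $\sigma_p=2$ when $u$ is a square modulo $p$, and $\sigma_p=6$ otherwise.
- For $\sigma_2$ odd, $D_2$ is either $\mathbb Z/4$ with generator of norm $\sigma_2/4$, or an orthogonal sum of one or three equal copies of $\mathbb Z/2$ with norm $\pm\frac12$. The latter forms have $\sigma_2=\pm1$ and $\pm3$ respectively.
- For $\sigma_2$ even, $D_2$ is either $(\mathbb Z/2)^2$ with $\sigma_2\ne0$, or $\mathbb Z/2\oplus\mathbb Z/4$. Elements of order 4 have norm an odd multiple of $\frac14$.

**Niemeier lattices.** These are the even unimodular lattices of rank 24. Even lattices $M,K$ of total rank 24 with opposite discriminant forms glue to a Niemeier lattice $N$, in which they are mutual orthogonal complements. Every maximal even $M$ of rank at most 21 occurs in this way (see also [DLY, §1]).

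If $N$ has roots, Venkov's theorem says that all components of its root system have the same Coxeter number $h\ge2$, that there are $24h$ roots, and that
$$\sum_{\beta\text{ root}}(\beta,u)^2=2h\,u^2\quad\text{for all }u.\tag{1}$$
If $h=2$, then $N$ is $A_1^{24}$ glued by the binary Golay code. If $N$ has no roots, it is the Leech lattice, whose covering radius is $\sqrt2$ (Conway–Parker–Sloane).

**Lemma 1.** *Let $M\neq0$ and $K$ be glued as above. If $N$ has roots, or if $K$ has covering radius greater than $\sqrt2$, then $M^*$ has a short vector.*

*Proof.* If there are roots, then by (1) some root has nonzero projection to $M^*$. Otherwise take $p\in K\otimes\mathbb R$ at distance greater than $\sqrt2$ from $K$, and project a point of $N$ nearest to $p$. ∎

The next lemma is a form of the formula for the weight of a Borcherds product in terms of Eisenstein coefficients (cf. [BK]). Put $\mathbf e(z)=e^{2\pi iz}$. For $w\in M^*$ with $w^2<2$ define
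$$\mathfrak S(w)=\sum_{c\ge1}c^{-14}\sum_{d\in(\mathbb Z/c)^\times}\ \sum_{x\in M/cM}\mathbf e\Big(\frac dc\big(Q(x)+(x,w)+1\big)\Big).$$
The summand is multiplicative in $c$, so $\mathfrak S=\prod_p\mathfrak S_p$.

**Lemma 2.** *Let $M$ be even of rank $f$, with $R$ roots. Suppose that $f=23$, or that $f=24$ and $M$ is maximal and not unimodular. With $\ell=14-f/2$,*
$$24+R=\frac{(2\pi)^\ell}{\Gamma(\ell)\sqrt{\det M}}\sum_{w\in M^*,\ w^2<2}(1-Q(w))^{\ell-1}\,\mathfrak S(w).\tag{2}$$

*Proof.* Let $\vartheta(\tau)=\sum_{x\in M}\mathbf e(Q(x)\tau)$. Put $H(\tau)=\sum_g(c\tau+d)^{-14}\vartheta(g\tau)$, summed over $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash SL_2(\mathbb Z)$. For $c>0$ and $z=\tau+d/c$, Poisson summation turns the summand into
$$-\frac{(-iz)^{-\ell}}{c^{14}\sqrt{\det M}}\sum_{w\in M^*}\mathbf e(Q(w)z)\sum_{x\in M/cM}\mathbf e\Big(\frac{aQ(x)+(x,w)}c\Big).$$
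The Gauss sum is $O(c^{f/2})$. So for $f=23$ the series converges absolutely to a modular form of weight 14 with constant term 1. Hence $H=E_{14}=1-24q-\cdots$, where $q=\mathbf e(\tau)$.

To compute the coefficient of $q$, unfold the sum over $d$ in each class modulo $c$ and substitute $x\mapsto dx$. The integral of $(-iz)^{-\ell}\mathbf e(-nz)$ along a horizontal line is $(2\pi)^\ell n^{\ell-1}/\Gamma(\ell)$ for $n>0$, and 0 for $n\le0$. The term $c=0$ contributes $R$. This gives (2).

For $f=24$, insert the factor $(\operatorname{Im}g\tau)^s$. The series becomes $\sum_{\beta\in D}\vartheta_\beta(\tau)E_\beta(\tau,s)$. Here $\vartheta_\beta$ is the theta series of the coset $\beta$, and $E_\beta$ is a linear combination of Hecke's weight 2 Eisenstein series for a principal congruence subgroup. By [He], as $s\to0$ it tends to the holomorphic Fourier series given by the formal computation above, plus a term $b_\beta/\operatorname{Im}\tau$.

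Since $E_\beta(\tau+1,s)=\mathbf e(-Q(\beta))E_\beta(\tau,s)$ and $D$ is anisotropic, $b_\beta=0$ for $\beta\ne0$. Invariance of $H$ then makes $b_0\vartheta$ modular of weight 12 for $SL_2(\mathbb Z)$. As $\det M>1$, this forces $b_0=0$, and the same argument applies. ∎

Suppose that $M\otimes\mathbb Z_p=U\oplus M'$, with $U$ even unimodular of rank $n\geq1$ and $Q(M')\subseteq p\mathbb Z_p$. Every solution of $Q(x)+1\equiv0\pmod p$ is then nonsingular, so only $c=1,p$ contribute to $\mathfrak S_p(0)$. Evaluating the Gauss sum gives
$$\mathfrak S_p(0)=1\pm p^{\,f-14-\lfloor n/2\rfloor}.\tag{3}$$
For $f=24$ and odd $p\nmid\det M$, this equals $1-\left(\frac{\det M}p\right)p^{-2}$.

## 3. The lattice of the graph

Let $A$ be the adjacency matrix of a graph in the table. Put
$$\theta=r+3,\qquad t=k-r,\qquad\gamma=(k+3)/v,\qquad\rho=3-\gamma.$$
The matrix $A+3I-\gamma J$ is $\theta$ times the projection onto the $r$-eigenspace. It is therefore the Gram matrix of vectors $y_x\in V=\mathbb R^f$ of norm $\rho$, with
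$$\sum_xy_x=0,\qquad\sum_x(w,y_x)^2=\theta w^2.$$
Fix one of these vectors and call it $y$. The differences $y_x-y_z$ generate an even lattice $\Lambda$, and every $y_x$ lies in $\Lambda^*$.

For $w\in\Lambda^*$ let $m\in[0,1)$ be congruent to $-(w,y)$ modulo 1. Define the integers
$$F(x)=(w,y_x)+m,\qquad e=\sum_x\tbinom{F(x)}2\ge0.$$
With $\bar A=J-I-A$, we have
$$\sum_xF(x)=vm,\qquad AF=rF+tm,\qquad\bar AF=(v-t)m-(r+1)F,\tag{4}$$
$$\theta w^2=2e+vm(1-m).\tag{5}$$
In particular $\gcd(v,t)\,m\in\mathbb Z$. Replacing $w$ by $-w$ preserves $e$, so when listing norms we may assume $m\le\frac12$.

The matrix $G=A+3I-\frac12J$ has $n_+$ positive eigenvalues, where $n_+=f+1$ for $v=95,105,154$ and $n_+=f$ otherwise. Suppose $F$ has values in $\{0,\pm1\}$ and support $S$. Then
$$\big(F(x)F(z)G_{xz}\big)_{x,z\in S}=2I-B+\tfrac12J,$$
where $B$ is the adjacency matrix of a graph on $S$. Suppose this graph has maximum degree at most 2 and has $\nu$ cycles. Then $2I-B$ is positive semidefinite, with kernel spanned by the indicators of the cycles. Comparing ranks gives
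$$|S|-\max(\nu-1,0)\le n_+,\qquad\text{where }\nu\le|S|/3.\tag{6}$$

**Lemma 3.** *Let $w\in\Lambda^*$.*

*(a) If $v\in\{99,162,196,225\}$, then $e=0$ or $e\ge r+1-tm$.*

*(b) If $w$ is short and $m=0$, then $F$ takes each of the values $\pm1$ exactly $e$ times and is otherwise zero. Either $e\in\{r+1,r+2\}$ and $2e\le n_+$, or $e=\theta$ and $4\theta/3+1\le n_+$. In particular there is no such $w$ for $v=162,196,225$.*

*Proof.* For $n<0$ we have $\binom n2\ge|n|$.

(a) If $F(x)<0$, then $AF(x)\le-r+tm$, and so $e\ge1+r-tm$. If $F\ge0$ and $e>0$, then some $F(x)\ge2$, and (4) gives $m\ge2(r+1)/(v-t)$. In the four cases this is at least $r/t$, so the bound holds trivially.

(b) Here $e\le\theta$. If $F(x)\ge2$, then $\bar AF(x)\le-2(r+1)$, which gives $e>\theta$. By symmetry $|F|\le1$. The row sums of $2I-B+\frac12J$ equal $\theta$, so $B$ is regular of degree $e-r-1$. Now apply (6). ∎

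**Lemma 4.** *Let $M\supseteq\Lambda$ be a maximal even lattice in $V$.*

*(a) If $p$ is odd and $p\nmid\theta\gcd(v,t)$, then $D_p=0$.*

*(b) For $(v,p)=(69,3),(99,11),(154,11)$, the group $D_p$ has order $p$ and is generated by a multiple of $y$.*

*(c) For $v=154,162$ we have $D_2=\mathbb Z/4$ and $\sigma_2\in\{1,5\}$. For $v=99$ we have $|D_2|\in\{2,8\}$.*

*Proof.* Use (5) and anisotropy. In (a), all norms are $p$-integral. In (b), $w^2$ is $p$-integral exactly when $m$ is. Hence $m$ embeds $D_p$ in $p^{-1}\mathbb Z_{(p)}/\mathbb Z_{(p)}$, and $y$ gives a nonzero value.

In (c) the rank is odd, so $\sigma_2$ is odd. For $v=154,162$, every norm lies in $\mathbb Z_{(2)}$ or in $\frac14+\mathbb Z_{(2)}$. For $v=99$, every norm lies in $\frac12\mathbb Z_{(2)}$. Compare with the list in §2. ∎

## 4. The cases v = 154, 105, 95

Here $\gamma>\frac12$. Take $c\perp V$ with $c^2=\gamma-\frac12$ and put $u_x=y_x+c$. These vectors have Gram matrix $G$, so they have norm $\frac52$ and inner products $\pm\frac12$. For $v=95$ adjoin a 96th vector $u_\infty=5c$. It has the same properties, and (6) still holds.

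In this section, for any vector $w$, write $F(x)=(w,u_x)$. Put $j=0$, $21(w,c)$ or $22(w,c)$ for $v=95$, 105 or 154. Then, respectively,
$$12w^2=\sum F^2,\qquad13w^2=\sum F^2+j^2,\qquad18w^2=\sum F^2+j^2/2.\tag{7}$$
Also $\sum F=5j$ for $v=105$, and $\sum F=7j$ for $v=154$.

Let $W$ be the lattice generated by the $u_x$, and let $W_0$ be the even lattice generated by all $u_x\pm u_z$. A vector of $W_0^*$ either lies in $W^*$ or has all $F(x)\in\frac12+\mathbb Z$. In the second case we say it has *half type*. By (4), $j\in\mathbb Z$, except that $j\in\frac12+\mathbb Z$ for half type when $v=105$. By (7), half-type vectors have norm at least 2, and greater than 2 if $v\ne95$.

Let $w\in W^*$ be short, with $j\ge0$. Then $|F|\le1$, since otherwise some $w\pm u_x$ would have half type and norm at most $\frac12$. The identity $\sum_zF(z)(u_z,u_x)=\theta F(x)-j/2$ shows that $x\in S$ has degree
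$$d_x=\tfrac12|S|+2-\theta+\tfrac12jF(x)\tag{8}$$
in $B$.

**Cycles.** If $w^2=2$ and $j=0$, then $B$ is a union of $\nu$ cycles on $2\theta$ vertices. The vectors $p_x=F(x)u_x-w/2$ for $x\in S$ have Gram matrix $2I-B$. They sum to zero on each cycle and span a subspace of $w^\perp$ of dimension $2\theta-\nu$.

For $z\notin S$, the signs $\varepsilon_i=2(u_z,p_i)$ sum to zero on each cycle, so all cycles are even. On a cycle of length $n$ write $\varepsilon_i=h_i-h_{i-1}$ with $h_i\in\mathbb Z$. The projection of $u_z$ to the span of that cycle has norm
$$\tfrac14\Big(\sum h_i^2-\tfrac1n\big(\sum h_i\big)^2\Big).\tag{9}$$
For $n=4$ this is $\frac14$ if the signs alternate and $\frac12$ otherwise. For $n=6$ it is $\frac38$ if they alternate, $\frac{11}8$ for the cyclic pattern $+++---$, and $\frac{17}{24}$ otherwise.

### 4.1. v = 154

Suppose $w\in W^*$ is short. Then $|S|+j^2/2\le36$, so (8) gives $d_x\le2$. If $F$ takes the value $-1$, then $|S|\ge32$, contrary to (6). Otherwise $|S|=7j$ and $d_x=4j-16$. This forces $j=4$, $|S|=28$ and $B=0$, again contrary to (6). So $W_0^*$ has no short vector.

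By Lemma 4 and Milgram's formula, a maximal even overlattice of $\Lambda$ has $|D_3|=3$, and hence determinant 132. As $c^2=1/22$, the determinant of a maximal even $M\supseteq W_0$ is 6 times a square. By (7), only the primes 2 and 3 divide it. Since the rank 22 is even, $\det M=24$.

The two possible discriminant forms, with $\sigma_3=\pm2$, are opposite to those of $\langle2\rangle\oplus\langle12\rangle$ and $\langle4\rangle\oplus\langle6\rangle$. These lattices have squared covering radii $\frac72$ and $\frac52$. Lemma 1 gives a contradiction.

### 4.2. v = 105

By (7), $13w^2\equiv0\pmod2$ on $W^*$, and $13w^2\equiv\frac12\pmod2$ for half type. So a maximal even $M\supseteq W_0$, of rank 21, has determinant 2, 26 or 338.

Glue $M$ to a ternary lattice $K$. In the first two cases $K$ has a root, by Hermite's bound $(\min K)^3\le2\det K$. In the third case the covolume $\sqrt{338}$ exceeds the volume of a ball of radius $\sqrt2$. So by Lemma 1, $W^*$ has a short vector $w$, and $|S|+j^2\le26$.

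If $F\ge0$, then $|S|=5j$ and $d_x=3j-11\ge0$, which is impossible. Hence $F$ takes the value $-1$, so $|S|\ge22+j$ and $j\le1$. By (6), $B$ contains cycles.

If $j=0$, then $|S|=26$ and $\nu\ge6$. So there are five 4-cycles and one 6-cycle, and they span $w^\perp$. But the norms (9) then cannot sum to $\frac52$.

If $j=1$, then $|S|=25$, with 15 vertices of degree 2 (those with $F=1$) and 10 of degree 1. Since $\nu\ge5$, the cycles are five triangles. Let $u$ be the sum of the $u_x$ over one triangle. Then $u^2=\frac92$, $21(u,c)=\frac32$, and $(u,u_x)=\pm\frac32$ on $S$. Applied to $u$, equation (7) forces $(u,u_z)=0$ for $z\notin S$. But $(u,u_z)\in\frac12+\mathbb Z$, a contradiction.

### 4.3. v = 95

**Step 1: $W^*$ contains a vector of norm 2.** We use self-dual codes, in the spirit of [Ca]. Consider sign vectors $\varepsilon\in\{\pm1\}^{20}$ with pairwise inner products $\pm4$, whose numbers of minus signs are all $0$, or all $2$, modulo 4. Their negative supports generate a self-orthogonal binary code. It lies in a self-dual code of length 20, and every such code has a word of weight 2 or 4 [Pl]. After reordering coordinates, therefore,

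$(*)$ either $\varepsilon_1=\varepsilon_2$ for all the vectors, or $\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4\equiv0\pmod4$ for all of them.

Embed $W_0\oplus A_1$ in a Niemeier lattice, and suppose that $W^*$ has no short vector. Then every root not orthogonal to $W$ lies in $W\otimes\mathbb R$ and has half type. No sum of two such roots is a root. By (1) they are therefore $\pm\beta_1,\dots,\pm\beta_{20}$, with the $\beta_i$ orthogonal.

Apply $(*)$ to the vectors $\varepsilon_i=2(\beta_i,u_x)$, with signs chosen so that one vector is all plus. The first alternative is impossible because the $u_x$ span the space. The second gives $(\beta_1+\beta_2-\beta_3-\beta_4)/2\in W^*$, of norm 2, a contradiction.

So there is a short $w\in W^*$. By (8) and (6), either $|S|=24$ and $w^2=2$, or $|S|=20$ and $B=0$. In the second case the vectors $b_i=F(i)u_i$, $i\in S$, form a basis with Gram matrix $2I+\frac12J$. Every other $u_z$ equals $\frac14\sum\varepsilon_ib_i$, where $\varepsilon_i=2(b_i,u_z)$ and $\sum\varepsilon_i=0$. Apply $(*)$ again. The first alternative contradicts (7) for $b_1-b_2$. The second gives $(b_1+b_2-b_3-b_4)/2\in W^*$, of norm 2.

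**Step 2: there is no such vector.** By (6), $\nu\ge5$, so the cycle type is $4^36^2$, $4^48$ or $4^6$. For $u\perp w$, the 72 indices $z\notin S$ satisfy
$$\sum_{z\notin S}(u,u_z)^2=12u^2-\sum_{x\in S}(u,p_x)^2.\tag{10}$$

*Type $4^36^2$.* The cycles span $w^\perp$, so the value $\frac{17}{24}$ cannot occur in (9). Thus $\varepsilon_4=-\varepsilon_1$ on a hexagon, for every $z$. This contradicts (10) for $u=p_1+p_4$.

*Type $4^48$.* Again the cycles span $w^\perp$. If $z$ alternates on $a$ of the 4-cycles, its projection on the octagon has norm $\frac12+\frac a4$. By (9), $4\mid\sum h_i$ on the octagon, and hence
$$\sum(-1)^i\varepsilon_i=2\sum h_i-4\sum_{i\text{ odd}}h_i\equiv0\pmod8.$$
So the octagon pattern either alternates or is orthogonal to the alternating pattern.

By (10) for $\sum(-1)^ip_i$, some $z$ alternates on the octagon, and it has $a=0$. For $u=p_1+p_2+p_3$ the right side of (10) is $20>72/4$, so some $z'$ has three equal consecutive signs. Its norm (9) is at least $\frac{11}8$, so it has $a=4$. Now $u_z$ and $u_{z'}$ are orthogonal on every cycle, contradicting $(u_z,u_{z'})=\pm\frac12$.

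*Type $4^6$.* Write $2u_z=(a_1,\dots,a_6,b)$ with $b\in\mathbb R$ and $a_i\in\{\pm\alpha_i,\pm\beta_i,\pm\beta_i'\}$. Here $\alpha_i$ (the alternating pattern), $\beta_i$ and $\beta_i'$ are orthogonal, of norms 1, 2 and 2. Let $I(z)=\{i:a_i=\pm\alpha_i\}$. Norms and inner products give
$$b^2=|I|-2,\qquad|I\cap I'|+bb'\in2\mathbb Z.$$
By (10), $\sum b^2=48$, each index lies in $I(z)$ for 32 values of $z$, and $\sum_z(\alpha_i,u_z)(\alpha_{i'},u_z)=0$ for $i\ne i'$.

The parity condition forces all $z$ with $b\ne0$ to have the same size $|I|=s$. There are $48/(s-2)$ of them. For the other $z$, the set $I(z)$ is a pair that meets every $I(z')$ evenly. Say $\{1,2\}$ is such a pair.

If $s=3$, only 24 of the $z$ give pairs, so every index lies in a triple. Triples meet oddly. One triple is, say, $\{1,2,3\}$. Every other triple then lies in $\{3,4,5,6\}$ and contains 3. Two distinct ones are needed to cover $4,5,6$, and they meet evenly, a contradiction.

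If $s\ge4$, at least 48 of the $z$ give pairs, and every index lies in a pair. Say the pairs are $12$, $34$, $56$. When $5,6\notin I(z)$, let $\pi(z)$ be the parity of the number of $i\in\{5,6\}$ with $a_i=\pm\beta_i'$. Coordinates 5 and 6 contribute $2\pmod4$ to $(2u_z,2u_{z'})=\pm2$ exactly when $\pi(z)\ne\pi(z')$. Hence $\pi$ is constant on type $12$ and on type $34$, with opposite values. The symmetric statements hold too.

It follows that for two vectors of type $12$, coordinates $3,\dots,6$ contribute $0\pmod4$. So the product of the signs of $a_1$ and $a_2$ is constant on type $12$. Each value of this product occurs 16 times among the 32 vectors with $I\supseteq\{1,2\}$. So each pair occurs exactly 16 times, $s=4$, and type $1234$ occurs, with the opposite sign products on both $12$ and $34$. On type $1234$ the parity $\pi$ must then differ from its value on type $12$ and from its value on type $34$. This is impossible.

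## 5. The case v = 99

Let $M$ be a maximal even lattice containing $\Lambda+\mathbb Z\,11y$. On $M^*$ we have $m=j/11$ with $j\in\mathbb Z$. For short $w\in M^*$ put
$$\delta(w)=132(2-w^2)=264-22e-9j(11-j).$$
For $j=0$, Lemma 3(b) gives $e\in\{10,12\}$. For $1\le j\le5$, Lemma 3(a) gives $e=0$ or $e\ge10-3j$. The case $j=1$, $e=0$ is impossible, since by (4) it gives a 12-regular subgraph on 9 vertices. Hence
$$\delta(w)\in\{0,4,12,14,20,26,44,48,102\}.\tag{11}$$
If $\delta=102$ then, after changing the sign of $w$ if necessary, $F$ is the indicator of an 18-set.

By Lemma 4, $\sigma_{11}=2$ and $|D_2|\in\{2,8\}$. So $\sigma_3=0,2,4,6$ gives $\det M=88,66,198,264$ respectively.

Give $\mathbb R^3$ the norm $s^2/n_1+i^2/n_2+l^2/n_3$. Let $K$ be generated by $(n_1,0,0)$, $(0,n_2,0)$, $(0,0,n_3)$ and the extra vector below.

| $\det K$ | $(n_1,n_2,n_3)$ | extra vector | $K^*\subset\mathbb Z^3$ |
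|---|---|---|---|
| 88 | (44,4,2) | (22,2,0) | $2\mid s+i$ |
| 66 | (44,12,2) | (11,3,1) | $4\mid s+i+2l$ |
| 198 | (132,4,6) | (33,1,3) | $4\mid s+i+2l$ |
| 264 | (44,4,6) | (22,2,0) | $2\mid s+i$ |

Each $K$ is even and has $\sigma_{11}=6$, as the vector $(n_1/11,0,0)$ shows. The last has $\sigma_3=2$. Milgram's formula then shows that each discriminant form is anisotropic and opposite to that of the $M$ with the same determinant.

Glue $M$ and $K$ to a Niemeier lattice $N$. A root of $N$ outside $K$ has the form $w+\kappa$, with $w$ short, $\kappa=(s,i,l)\in K^*$ and $132\kappa^2=\delta(w)$.

**Determinant 88.** The roots of $K$ are $(0,0,\pm2)$. By (11), a root of $N$ with $i\ne0$ has $\kappa=(\pm1,\pm1,\pm1)$. So $\sum l^2/2>\sum i^2/4$ over the roots, contrary to (1).

**Determinant 66.** The roots of $K$ are $(0,0,\pm2)$. By (11), every other root has
$$\kappa\in\{0,\ \pm(4,0,0),\ \pm(1,-1,0),\ \pm(1,3,0)\}.$$
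So there is a component $A_1$, and $h=2$. Let $a$ and $b$ count the roots with $\kappa=(1,-1,0)$ and $\kappa=(1,3,0)$. Equation (1) gives $a+9b=24$ and $a=3b$, so $b=2$.

These two roots are orthogonal, so their $V$-components satisfy $(w-w')^2=4$. They have the same $m$, and $\delta=102$. Hence $48=\sum(F-F')^2\le36$, a contradiction.

**Determinants 264 and 198.** Here $K$ has no roots. By (11), all roots of $N$ have $l=0$ in the first case and $i=0$ in the second. So by (1), $N$ is the Leech lattice.

Take $p=(11,0,0)$ or $p=(33/2,0,0)$, respectively. Its distance from $K$ exceeds $\sqrt2$. So there is $w+\kappa\in N$ with $w$ short and
$$E:=132(\kappa-p)^2\le\delta(w),\qquad\delta(w)\equiv132\kappa^2\pmod{264}.$$

For determinant 264 we have $E=3(s-11)^2+33i^2+22l^2$ and $\delta-E\equiv66s-363$. As $0\le\delta-E\le102$, there are two possibilities.

- If $s\equiv3\pmod4$, then $E=3$. This is impossible because $i$ is odd.
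- If $s\equiv2\pmod4$, then $E\in\{11,15,69\}$ and $i=0$. But $3(s-11)^2+22l^2$ takes none of these values.

For determinant 198 we have $E=(s-\frac{33}2)^2+33i^2+22l^2$ and $\delta-E\equiv33s-\frac{33}4$. Thus $s\equiv1,2,3\pmod8$, with $\delta-E=\frac{99}4,\frac{231}4,\frac{363}4$ respectively. Since $i\equiv s\pmod2$, this forces $\delta=102$ and $s\in\{17,18,10\}$. Then $33i^2+22l^2$ equals 77, 42 or 2 respectively, and none of these is possible.

## 6. The cases v = 162, 196, 225

We use $\prod_p(1+p^{-2})=15/\pi^2$.

### 6.1. v = 162

Let $M\supseteq\Lambda+\mathbb Z\,6y$ be maximal even. By Lemma 4, $\det M=12$ and $(\sigma_2,\sigma_3)$ is $(5,2)$ or $(1,6)$.

Consider a short $w\in\Lambda^*$ with $m=j/18$, where $j\le9$ is an integer. Equation (5) reads $36w^2=4e+j(18-j)$. Lemma 3 gives $1\le j\le6$, and
$$e=0\quad\text{or}\quad(j,e)\in\{(1,13),(2,10),(4,4),(5,1)\}.\tag{12}$$
On $M^*$ we have $3\mid j$. So up to sign, a short vector of $M^*$ is either a root of $M$ with $m=\frac13$, or has norm $\frac54$, with $m=\frac16$ and $F$ the indicator of a 27-set.

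*Case $(5,2)$.* Glue $M$ to $\mathbb Zg$, where $g^2=12$. By Lemma 1, $M^*$ has a short vector. Every short vector lifts to a root of $N$, so $N$ has roots.

The roots outside $M$ are of the form $w\pm g/4$ with $w^2=\frac54$. Two of them with the same $g$-component and the same $m$ would differ by a vector of $M$ with $m=0$ and norm at most $54/18$. That would be a root with $m=0$, and there is none. So there are at most four such roots, and (1) gives $2h\le3$, a contradiction.

*Case $(1,6)$.* Now $\frac54$ is not a norm in $M^*$. Let $M_1=\{x\in M:(x,2y)\in\mathbb Z\}$. This lattice has index 3 in $M$, determinant 108 and no roots. Its dual is $M^*+\mathbb Z\,2y\subseteq\Lambda^*$.

Up to sign, an element of $M_1^*\setminus M^*$ is $w=w_0+2y$ with $w_0\in M^*$. It has $j=18m\equiv1\pmod3$, and
$$36w_0^2\equiv36w^2+8j+368\equiv4e+6\pmod9.$$
Since $\sigma_3=6$, the left side is 0 or 3 modulo 9. So $e\equiv3$ or $6\pmod9$, and by (12), $w$ is not short.

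Thus only $w=0$ contributes to (2) for $M_1$. In (3) we have $n\ge20$ at $p=3$ and $n\ge22$ at all other primes. This gives the contradiction
$$24\le\frac{(2\pi)^{5/2}}{\Gamma(5/2)\sqrt{108}}\cdot\frac43\cdot\frac{15}{\pi^2}<15.$$

### 6.2. v = 196

Here $m=j/7$ and $21w^2=2e+4j(7-j)$. By Lemma 3, a short vector with $j=1$ has $e=0$. By (4) it gives a clique of size 28, contrary to (6). So every short vector of $\Lambda^*$ has $j\equiv\pm2\pmod 7$ and norm $\frac{40}{21}$ or 2.

Choose an even lattice $M_1\supseteq\Lambda$, maximal subject to $y\in M_1^*$. Its discriminant form is $\langle y\rangle\oplus D'$. Here $\langle y\rangle$ has order 7 and signature 2, and $D'=D_3'\oplus D_7'$ is anisotropic. Hence $\sigma_3'+\sigma_7'\equiv6\pmod8$.

A vector of $M_1^*$ of norm $\frac{40}{21}$ would have class $\pm3y+w'$, with $w'\in D'$ of norm $\frac{16}{21}\equiv\frac43+\frac{10}7\pmod2$. Since 2 is a nonsquare modulo 3 and 5 is a nonsquare modulo 7, this requires $\sigma_3',\sigma_7'\in\{4,6\}$, which is impossible. So all nonzero norms in $M_1^*$ are at least 2.

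Let $M\supseteq M_1$ be maximal even. By Milgram's formula, $\det M\in\{1,21,441\}$. If $\det M>1$, then (2) and (3) give
$$24\le\frac{4\pi^2}{\sqrt{21}}\cdot\frac43\cdot\frac87\cdot\frac{15}{\pi^2}<20.$$
So $M$ is a Niemeier lattice.

Because short vectors have $j\equiv\pm2$, a sum of two short vectors is never short. If $M$ has roots, this gives $h=2$. Then (1) with $u=7y$ gives $48\cdot4\equiv0\pmod7$, which is false.

So $M$ is the Leech lattice, and the distance from $y$ to $M$ equals the covering radius $\sqrt2$. Hence $y$ lies in the convex hull of its nearest lattice points. Two of these, $\xi$ and $\xi'$, must then have $(\xi-y,\xi'-y)\in\{-1,-2\}$. So $\xi+\xi'-2y$ is short or zero. It is not short, being a sum of two short vectors, and it is not zero because $2y\notin M$.

### 6.3. v = 225

Let $M\supseteq\Lambda+\mathbb Z\,5y$ be maximal even. On $M^*$ we have $m=j/5$ and $24w^2=2e+9j(5-j)$. By Lemma 3, every short vector of $M^*$ has norm $\frac32$. In particular $M$ has no roots. Only $D_2$ and $D_3$ can be nontrivial, and Milgram's formula gives $\det M\in\{1,8,12,24,36,72\}$.

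If $\det M=1$, then $M$ is the Leech lattice, so there is a short $w\in M-y$. Each $w+y_x$ is a nonzero vector of $M$. Hence $\frac12(w+y_x)^2-2$ is a nonnegative integer, with mean $\frac12(w^2+\rho)-2\le\frac7{25}$. This function is therefore $F$, and its mean is $m$. Since $m\equiv\rho\pmod{\frac15}$, we get $m=\frac4{25}$, $w^2=\frac{44}{25}$ and $e=6$. This contradicts Lemma 3(a).

Now let $\det M>1$. A class of norm $\frac32$ has order 2. It contains either no short vector or exactly one pair $\pm w$, since otherwise one of $w\pm w'$ would be a root. For odd $p$, the substitution $x\mapsto2(x+w)$ shows that $\mathfrak S_p(w)=\mathfrak S_p(0)$. Thus (2) becomes
$$24=C\Big(\mathfrak S_2(0)+\tfrac14\sum_{w^2=3/2}\mathfrak S_2(w)\Big),\qquad C=\frac{4\pi^2}{\sqrt{\det M}}\prod_{p\text{ odd}}\mathfrak S_p(0).\tag{13}$$

If $\det M=36$, then $D_2$ is the discriminant form of the root lattice of type $\mathsf D_4$, and there is no class of norm $\frac32$. By (3), the right side of (13) is at most $\frac{4\pi^2}6\cdot\frac32\cdot\frac43<14$.

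In the remaining cases let $d\in\{2,3,6\}$ be the squarefree part of $\det M$. By uniqueness of maximal lattices [OM, 91:2], $M\otimes\mathbb Z_2$ is the sum of eleven hyperbolic planes and a binary form $Q=u(X^2-dY^2)$, with $u$ a unit. Summing out the hyperbolic planes gives
$$\mathfrak S_2(w)=1+\sum_{c=2,4,8,\dots}\frac{\alpha(c)-\alpha(c/2)}c.$$
Here $c\,\alpha(c)$ counts the solutions of $Q(z)\equiv Q(w)-1\pmod c$, with $z$ in the corresponding coset of the binary lattice, taken modulo $c$. In particular $\alpha(1)=1$. Odd squares are equidistributed in $1+8\mathbb Z_2$, which gives the following values.

- Let $d=2$ or 6. For $w=0$ we have $\alpha(2)=\alpha(4)=1$, and $\alpha$ is constantly 0 or 2 from $c=8$ on. So $\mathfrak S_2(0)=1\pm\frac18$. Exactly one class has norm $\frac32$, namely $(\frac12,0)$ or $(\frac12,\frac12)$. For it, $\alpha$ is constantly 0 or 2 from $c=2$ on, so $\mathfrak S_2(w)=1\pm\frac12$.
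- Let $d=3$. For $w=0$ we have $\alpha(2)=1$, and $\alpha$ is constantly 0 or 2 from $c=4$ on. So $\mathfrak S_2(0)=1\pm\frac14$. The classes of norm $\frac32$, if any, are $(\frac12,0)$ and $(0,\frac12)$. For them $\alpha$ is constantly 1, so $\mathfrak S_2(w)=1$.

We also have $L(2,\chi_8)=\pi^2/(8\sqrt2)$, $L(2,\chi_{12})=\pi^2/(6\sqrt3)$ and $L(2,\chi_{24})=\pi^2/(4\sqrt6)$. Let $n$ be the number of short vectors, which is even. Using (3) we obtain:

| $\det M$ | $C$ | right side of (13) |
|---|---|---|
| 8 | 16 | $16\pm2+n(4\pm2)\equiv2\pmod4$ |
| 12 | 8 or 16 | $\frac C4(4\pm1+n)\not\equiv0\pmod8$ |
| 24, 72 | at most $32/3$ | at most $\frac{32}3(\frac98+\frac34)=20$ |

None of these equals 24.

## 7. The case v = 69

Let $M\supseteq\Lambda$ be maximal even. Here $3m\in\mathbb Z$. By (5) and Lemma 3(b), every nonzero $w\in M^*$ satisfies
$$w^2\ge\tfrac32,\qquad\text{and}\qquad w^2\ge\tfrac{23}{12}\ \text{ if }w^2\notin\mathbb Z_{(3)}.\tag{14}$$
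By Lemma 4, $D=\langle y\rangle\oplus D_2$, with $\sigma_3=2$ and $\sigma_2=5$. So $D_2$ is $\mathbb Z/4$ or $(\mathbb Z/2)^3$.

### 7.1. The cyclic case

Glue $M$ to $\mathbb Zg$, where $g^2=12$. By Lemma 1, $M^*$ has a short vector $w$. Its norm is congruent to some $-i^2/12$ modulo 2, so by (14) it is 2 or $\frac{23}{12}$. In the second case $w$ generates $D$, and we choose the gluing so that $w+g/12\in N$. In either case $N$ has roots.

By (14), $|(\beta,g)|\le1$ for every root $\beta$. By (1), $\sum(\beta,g)^2=24h$, which is the number of roots. So always $(\beta,g)=\pm1$, and therefore $h=2$.

Let $\beta_i=w_i+g/12$, for $1\le i\le24$, be the roots with $(\beta_i,g)=1$. Changing the sign of $g$ if necessary, all the $w_i$ have $m=\frac13$. They have $e=0$, so each $F_i$ is the indicator of a 23-set.

The vector $y_x+g/3$ has inner product $F_i(x)$ with $\beta_i$, and it pairs integrally with $M$ and $g$. Hence it lies in $N$. These 69 vectors have norm 4 and mutual inner products 1 or 2. So the sets $\{i:F_i(x)=1\}$ are 69 pairwise intersecting octads of the Golay code, and they form a 1-design. Brouwer and Calderbank [BC] proved that no such family of 69 octads exists.

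### 7.2. The elementary abelian case

Now $D_2$ has orthogonal generators $\omega_1,\omega_2,\omega_3$ of norm $\frac32$. Take orthogonal roots $\kappa_1,\kappa_2,\kappa_3$ perpendicular to $V$. Glue $M\oplus\bigoplus\mathbb Z\kappa_i$ along the classes $\omega_i+\kappa_i/2$. The result is an even lattice $T$ of rank 26, with $T^*/T=\langle y\rangle$ of order 3.

By (14), the roots of $T$ are the roots of $M$, the $\pm\kappa_i$, and the vectors $w\pm\kappa_i/2$ with $w\in\omega_i$ of norm $\frac32$. No root has nonzero inner product with two of the $\kappa_i$, so the $\kappa_i$ lie in distinct components. Let $h_i$ be their Coxeter numbers.

Also by (14), $y+T$ has no vector of norm $\frac23$. Its set $X$ of vectors of norm $\frac83$ consists of $X_0$ and the vectors $\xi\pm\kappa_i/2$ with $\xi\in X_i$, where
$$X_0=\{\eta\in y+M:\eta^2=\tfrac83\},\qquad X_i=\{\xi\in y+\omega_i:\xi^2=\tfrac{13}6\}.$$

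**Step 1: theta series identities.** This is Venkov's method; see [Hö] for the rootless lattice of this genus.

The theta series of $T$ with a harmonic polynomial $P$ of degree $n$ is a modular form of weight $13+n$ for the Weil representation of $A_2$. The odd forms for this representation are $\Delta^{1/3}\mathbb C[E_4,E_6]$. The even forms are freely generated over $\mathbb C[E_4,E_6]$ by the theta series of $A_2$ and its normalised Serre derivative,
$$\Theta=(1+6q+\cdots,\ 3q^{1/3}+3q^{4/3}+\cdots),\qquad\Theta'=(1-90q+\cdots,\ -9q^{1/3}-117q^{4/3}+\cdots),$$
of weights 1 and 3. This follows from Cramer's rule, since their determinant is a nonzero multiple of $\Delta^{1/3}$.

Let $R$ be the number of roots of $T$. For $n=0$ the series is $\frac34E_4^3\Theta+\frac14E_4E_6\Theta'+(R-456)\Delta\Theta$, so $|X|=819+3R$. For $n>0$ it is divisible by $\Delta$. Hence $\sum_XP$ equals $0$ for $n=5$, equals $-9\sum_\beta P(\beta)$ for $n=2$, and equals $3\sum_\beta P(\beta)$ for $n=4$. Here $\beta$ runs over the roots of $T$.

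With $\Sigma(u)=\sum_\beta(\beta,u)^2$, the relations for $n=2$ and $n=4$ give
$$\sum_{\eta\in X}(\eta,u)^2=(84+R)u^2-9\Sigma(u),\tag{15}$$
$$\sum_{\eta\in X}(\eta,u)^4-3\sum_\beta(\beta,u)^4=u^2\big((24+R/2)u^2-6\Sigma(u)\big).$$
For the second identity, note that the left side has no harmonic part of degree 4. It is therefore $u^2$ times a quadratic form, which is determined by the Laplacian and (15). Polarising, we get for $u\perp u'$
$$\sum_X(\eta,u)^2(\eta,u')^2-3\sum_\beta(\beta,u)^2(\beta,u')^2=(8+R/6)u^2u'^2-u^2\Sigma(u')-u'^2\Sigma(u).\tag{16}$$

We have $\Sigma(\kappa_i)=4h_i$. For $u=\kappa_i$ and $u'=\kappa_{i'}$, the left side of (16) vanishes, so $R+48=12(h_i+h_{i'})$. Thus all the $h_i$ have a common value $h$, and $R=24h-48$. In particular $h\ge3$. By (15), $|X_i|=36+6h$.

Finally take $P=(\cdot,u)\operatorname{Re}\big((\cdot,\kappa_1)+\sqrt{-1}(\cdot,\kappa_2)\big)^4$ with $u\in V$. This gives $\sum_{X_1}\xi+\sum_{X_2}\xi=0$. The same holds for the other two pairs of indices, so $\sum_{X_i}\xi=0$ for $i=1,2,3$.

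**Step 2: $h=3$.** Let $\eta\in X_0$. Its inner products with roots lie in $\{0,\pm1\}$. So $n(\eta)=\Sigma(\eta)/2$ counts the pairs $\pm\beta$ of roots not orthogonal to $\eta$. Let $b_i(\eta)$ count the $w\in\omega_i$ of norm $\frac32$ with $(w,\eta)=-1$.

For $\xi\in X_i$, (14) gives $(\xi,\eta)\in\{-\frac43,-\frac13,\frac23,\frac53\}$. The value $\frac53$ occurs exactly for the $b_i$ vectors $\eta+w$. Let $a_i(\eta)$ count the value $-\frac43$. This number is even, because of the involution $\xi\mapsto-\xi-\eta$.

Equation (16) for $\kappa_i$ and $\eta$ gives $\sum_{X_i}(\xi,\eta)^2=16h/3-2n+6b_i$. Summing $\frac12\big((\xi,\eta)+\frac13\big)\big((\xi,\eta)-\frac23\big)$ over $X_i$, we obtain
$$a_i(\eta)=2h-4-n(\eta)+2b_i(\eta).\tag{17}$$

The component of $\kappa_i$ contributes at least $2b_i$ to $n$. If $b_i>0$, it also contributes at least $h-1$, because each of its roots lies in $h-2$ subsystems $A_2$. If all the $b_i$ were positive, (17) would therefore give $a_1<0$. So some $b_i=0$, and (17) gives $n(\eta)\le2h-4$.

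Writing $\beta_V$ for the projection of $\beta$ to $V$, we now have
$$69(2h-4)\ge\sum_xn(y_x)=4\sum_\beta\beta_V^2=4(2R-6h)=168h-384.$$
Hence $h=3$. By (17), $n\in\{0,2\}$ on $X_0$. Since $\sum_xn(y_x)=120$, the set $Z=\{x:n(y_x)=0\}$ has nine vertices.

**Step 3: six partitions of $Z$.** As $h=3$, each $\omega_i$ contains exactly one pair $\pm w_i$ of norm $\frac32$. The $w_i$ are orthogonal to each other and to the roots of $M$. By (14), every $\xi\in X_i$ has $(\xi,w_i)=\pm\frac12$, and $(\xi,w_{i'})=0$ for $i'\ne i$.

For $w=\pm w_i$ let $X(w)=\{\xi\in X_i:(\xi,w)=\frac12\}$. This set has 27 elements, since $\sum_{X_i}\xi=0$. For $\xi\in X(w)$ put $\tilde\xi=\xi-w/3$, a vector of norm 2.

The vector $\xi-w\in X_0$ has $b_i=1$ and $n\le2$, so $\xi$ is orthogonal to all roots of $M$. Hence no difference $\xi-\xi'$ is a root. Also $\xi+\xi'\ne2w/3$, by (14). So distinct vectors $\tilde\xi$ have inner product 0 or $-1$.

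By (16), $\sum_{X_i}(\xi,u)^2=6u^2-\Sigma(u)+6(w_i,u)^2$ for $u\in V$. The vector $w_i$ is an eigenvector of this form. Together with $\sum_{X_i}\xi=0$, this gives $\sum_{X(w)}\tilde\xi=0$. So each $\tilde\xi$ has inner product $-1$ with exactly two others. If $\xi'$ gives one of them, then $w-\xi-\xi'$ gives the other. Thus $X(w)$ splits into nine *triples*, whose vectors $\tilde\xi$ span nine mutually orthogonal planes.

By (5), each $\xi\in X_i$ has $e=1$. So it has a unique *special* vertex $x$, at which $(\xi,y_x)\in\{-\frac43,\frac53\}$.

By Lemma 3(b), six vertices $x$ have $(y_x,w)=-1$. Each of them is special for the whole triple containing $y_x+w$. By (17), each $z\in Z$ is special for exactly two vectors of $X_i$, of the form $\xi$ and $-\xi-y_z$. Exactly one of these lies in $X(w)$; call it $\xi_w(z)$. The nine vectors $\xi_w(z)$ fill the remaining three triples.

So each of the six vectors $\pm w_i$ partitions $Z$ into three blocks of size 3. Since $6\cdot2>8$, some distinct $z,z'\in Z$ share a block for two different vectors $w$ and $w'$.

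The inner products of $y_z$ with a triple sum to zero. So with the triple containing $\xi_w(z)$ they are $-\frac43,\frac23,\frac23$, and likewise for $z'$ and for $w'$. Distinct members of a triple have inner product $-\frac56$, whereas
$$(\xi_{-w}(z),\xi_{-w}(z'))=\tfrac12+(y_z,y_{z'})>0.$$
Hence $w'\ne-w$, and so $w'\perp w$.

**Step 4: the contradiction.** Let $\zeta=\xi_{w'}(z)$ and $\zeta'=\xi_{w'}(z')$, and let $\zeta''$ complete their triple. We project to the nine planes of $X(w)$.

Each of $y_z,y_{z'},\zeta,\zeta',\zeta''$ has inner products in $\frac23+\mathbb Z$ with all the $\tilde\xi$. So its projection to each plane has norm at least $\frac29$. Equality holds exactly for the three *small* vectors $\tilde\xi/3$.

The vectors $\zeta-w'/3$, $\zeta'-w'/3$ and $\zeta''-w'/3$ have norm 2 and sum zero. So they lie in the sum of the planes, and in each plane they project to the three distinct small vectors. Call these $s,s',s''$.

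In the plane $\Pi$ of the triple containing $\xi_w(z)$ and $\xi_w(z')$, each of $y_z,y_{z'}$ projects to $-2$ times a small vector. Since $\frac83=\frac89+8\cdot\frac29$, their projections $l,l'$ to each other plane are small, and they have no further component.

The value $(\zeta,y_z)=-\frac43=-\frac49-\frac89$ is the least possible. So $y_z$ projects to $-2s$ in $\Pi$, and $l\ne s$ in the other planes. Likewise $y_{z'}$ projects to $-2s'$ in $\Pi$, and $l'\ne s'$ elsewhere.

From $(\zeta',y_z)=(\zeta,y_{z'})=\frac23$ we get $l=s'$ in exactly four planes, and $l'=s$ in exactly four planes. Suppose $l=l'=s''$ in $c\le4$ planes. Then $(y_z,y_{z'})=(c-4)/3$, and this must be $\frac23$ or $-\frac13$. So $c=3$. Thus $(l,l')$ equals $(s'',s'')$ three times, $(s',s)$ three times, and each of $(s',s'')$ and $(s'',s)$ once.

It follows that $y_z+y_{z'}+\zeta''$ is the orthogonal sum of $w'/3$, four vectors $3s''=\tilde\xi_1,\dots,\tilde\xi_4$ (one of them in $\Pi$), and two vectors of norm $\frac23$. Hence
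$$y_z+y_{z'}+\zeta''-\xi_1-\xi_2-\xi_3-\xi_4+w\in M^*$$
has norm $\frac16+\frac16+\frac43=\frac53$. This contradicts (14) and completes the proof of the Theorem. ∎
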